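\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nnn}{{\mathbb N}}
\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\cd}{{\bf cd}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\zetabar}{\bar{\zeta}}
\newcommand{\join}{\star}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\hex}{hex}

\begin{document}

\title{Undecidable linear inequalities in the flag enumeration of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flag vector of a polytope counts its chains of faces according to
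their dimensions. We refine this count slightly: whenever the quotient
of two consecutive faces in a chain is a polygon or a $3$-polytope
with at most seven vertices, we also record its number of vertices.
The refined flag vector has finitely many entries in each dimension.

We show that in every sufficiently large fixed dimension no algorithm
decides whether a linear inequality holds for the refined flag vectors
of all convex polytopes. This is already true for inequalities among
three fixed linear forms. The proof rests on an infinite family of
sharp inequalities for $4$-polytopes, which also shows that the cone of
refined flag vectors is not polyhedral in dimension four. The
corresponding questions for the ordinary flag vector remain open.
\end{abstract}

\section{Introduction}

In this paper we study the linear inequalities satisfied by the chain
counts of convex polytopes. We show that once small polygons and small
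$3$-polytopes are counted along with the chains, these inequalities
have no effective description.

Recall that the {\em flag vector} of a $d$-dimensional polytope lists,
for each subset $S$ of $\{0, \ldots, d-1\}$, the number $f_{S}$ of
chains of faces whose set of dimensions is $S$. Bayer and Billera found
all the linear equations among these numbers~\cite{Bayer_Billera}. The
linear inequalities are known for $d \leq 3$ by Steinitz's
theorem~\cite{Steinitz}, and for simplicial polytopes by the
$g$-theorem~\cite{Billera_Lee,Stanley_g}. They are also known for two
larger classes: graded posets, by Billera and
Hetyei~\cite{Billera_Hetyei}, and Gorenstein* posets, where they
express the non-negativity of the $\cd$-index~\cite{Karu,Stanley_d}. In
each of these cases a finite list suffices in each dimension.

For general polytopes the problem is open from dimension four
on~\cite{Bayer}. Many inequalities have been found, among them Kalai's
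convolutions~\cite{Kalai}, the minimality of the
simplex~\cite{Billera_Ehrenborg} and Ehrenborg's
liftings~\cite{Ehrenborg_lifting}. Ehrenborg, Goresky and Readdy
extended flag enumeration by weighting the intervals of a poset, and
proposed carrying the search for linear inequalities over to their
weighted flag vectors of stratified manifolds~\cite{EGR}.

One may ask whether such a search can ever be completed. Hatami and
Norine proved that linear inequalities among graph homomorphism
densities are undecidable~\cite{Hatami_Norine}. Motivated by this,
Nevo asked whether there is an algorithm which decides if an affine
inequality holds for the flag vectors of all
polytopes~\cite[Problem~1.6]{Nevo_yardsticks}. He recently proved that
it is undecidable whether a system of affine {\em equations} is
satisfied by the flag vector of {\em some} $d$-polytope, for
$d \geq 177$, and noted that the question on inequalities is still
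open~\cite{Nevo_systems}. The two questions differ because an
inequality only sees the convex hull of the flag vectors, and passing
to the convex hull can erase arithmetic information. For instance, the
$f$-vectors of simplicial polytopes do not form a semi-algebraic set of
lattice points when $d \geq 6$~\cite{Sjoberg_Ziegler}, yet their closed
convex hull is a polyhedron.

We answer the question on inequalities for a finite refinement of the
flag vector. The {\em refined flag vector} counts chains of faces by
their dimensions and by the number of vertices of each quotient of
consecutive faces that has dimension two or three and at most seven
vertices. See Definition~\ref{definition_refined}. Information of this
kind is natural in the study of unavoidable small faces and
quotients~\cite{MKK}. A {\em refined flag form} is an integer linear
combination of the entries of the refined flag vector.

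\begin{theorem}
There is an integer $d_{0}$ with the following property. For every
$d \geq d_{0}$ there are three refined flag forms $A$, $B$ and $C$ in
dimension $d$ such that the set of positive integers $t$ for which
$$ A(P) - 2t \cdot B(P) + t^{2} \cdot C(P) \geq 0
   \qquad \mbox{for all $d$-polytopes $P$} $$
is not recursively enumerable. In particular, no algorithm decides
whether a given refined flag form is non-negative on all
$d$-polytopes.
\label{theorem_main}
\end{theorem}

The universal Diophantine system used in~\cite{Nevo_systems} gives
$d_{0} = 1000$. Note that both the dimension and the list of statistics
are fixed in Theorem~\ref{theorem_main}. The theorem is thus a
statement about a single convex cone in $\Rrr^{3}$.

We do not settle Nevo's problem as he posed it. Our proof needs the
counts of small quotients, and it proves neither undecidability nor
the failure of polyhedrality for the ordinary flag vector.

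The geometric content of the proof lies in dimension four. There we
find a {\em lower} bound on the number of edges which is quadratic and
survives taking convex hulls.

\begin{theorem}
There are refined flag forms $X$ and $Z$ in dimension four such that
every $4$-polytope satisfies
\begin{equation}
   f_{1} - k \cdot X + \binom{k+1}{2} \cdot Z \geq 0
   \qquad \mbox{for all integers $k \geq 0$.}
\label{equation_family}
\end{equation}
For $k \geq 9$ equality holds for the cyclic polytopes with $k$ and
with $k+1$ vertices. The closed convex cone spanned by the refined flag
vectors of $4$-polytopes is not polyhedral, and the same holds if only
simplicial polytopes are allowed.
\label{theorem_four}
\end{theorem}

The forms $X$ and $Z$ are given explicitly in
Section~\ref{section_four}. The strategy of placing the integer points
of a curve among the extreme points of a convex set, and then
evaluating a multilinear form on several copies of this set, is due to
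Hatami and Norine~\cite{Hatami_Norine}. The use of convolution and
joins to multiply statistics of polytopes goes back to
Kalai~\cite{Kalai}, and Nevo used it to encode Diophantine
equations~\cite{Nevo_systems}. The new ingredients are the
inequalities~\eqref{equation_family} and a construction which isolates
one chain in a face lattice.

Section~\ref{section_refined} introduces refined flag vectors.
Section~\ref{section_planar} contains an inequality for planar graphs,
which is applied to vertex figures in Section~\ref{section_four} to
prove Theorem~\ref{theorem_four}. In Section~\ref{section_isolating} we
construct polytopes with an isolated chain.
Theorem~\ref{theorem_main} is proved in Section~\ref{section_main}. We
close with some remarks and questions.

\section{Refined flag vectors}
\label{section_refined}

We refer to~\cite{Ziegler} for the basic theory of polytopes. Let
$\LL(P)$ be the face lattice of the polytope $P$, with rank function
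$\rho(x) = \dim(x)+1$, and write $\rho(x,y) = \rho(y) - \rho(x)$. For
$x < y$ the interval $[x,y]$ is the face lattice of a polytope $y/x$
of dimension $\rho(x,y)-1$, called a {\em quotient} of $P$. The
vertices of $y/x$ are the atoms of $[x,y]$. We let
$\Nnn = \{0,1,2, \ldots\}$ and $r_{+} = \max(r,0)$.

\begin{definition}
The {\em size} $s(x,y)$ of an interval $[x,y]$ is its number of atoms
if $\rho(x,y) \in \{3,4\}$ and this number is at most $7$. Otherwise
the size is the symbol $\bullet$. The {\em type} of a chain
$\emptyset = x_{0} < x_{1} < \cdots < x_{r} = P$ is the sequence of
pairs
$$ \bigl( \rho(x_{i-1},x_{i}), \, s(x_{i-1},x_{i}) \bigr),
   \qquad i = 1, \ldots, r . $$
The number of chains of type $\tau$ is denoted by $f_{\tau}(P)$, and
the {\em refined flag vector} of $P$ is the list of these numbers.
\label{definition_refined}
\end{definition}

There are finitely many types in each dimension. Summing over the
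sizes recovers the ordinary flag numbers. In particular the constant
$f_{\emptyset} = 1$ is a refined flag form, so linear inequalities
include affine ones.

\begin{remark}
{\rm
In the language of~\cite{EGR}, give $\LL(P)$ the weighted zeta function
$\zetabar(x,y) = z_{\rho(x),\rho(y),s(x,y)}$ for $x < y$, where the
$z$'s are parameters. The entries of the flag $\bar{f}$-vector of this
quasi-graded poset are polynomials in the parameters, and their
coefficients are the numbers~$f_{\tau}(P)$.
}
\end{remark}

\begin{example}
{\rm
In dimension two there is a refined flag form $\eta$ which is $1$ on
hexagons and $0$ on all other polygons. It counts the chains
$\emptyset < P$ of type $(3,6)$.

In a $4$-polytope $Q$ let $\deg(v)$ be the number of edges containing
the vertex $v$, and let $\deg(e)$ be the number of $2$-faces containing
the edge $e$. These are the numbers of atoms of the rank~$4$ interval
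$[v,Q]$ and of the rank $3$ interval $[e,Q]$. Hence for each $j \leq 7$
the number of vertices of degree $j$ and the number of edges of degree
$j$ are refined flag forms.
}
\label{example_forms}
\end{example}

Let $\alpha$ and $\beta$ be refined flag forms in dimensions $a$ and
$b$. Following Kalai~\cite{Kalai}, define their {\em convolution} on
polytopes of dimension $a+b+1$ by
$$ (\alpha * \beta)(P)
   = \sum_{\dim(x) = a} \alpha(x) \cdot \beta(P/x) . $$
Since $f_{\sigma} * f_{\tau} = f_{\sigma\tau}$, where $\sigma\tau$ is
the concatenation of the two types, the convolution is associative and
$\alpha * \beta$ is again a refined flag form.

\section{Large degrees in planar graphs}
\label{section_planar}

The {\em double fan} on $n$ vertices is the graph consisting of a path
on $n-2$ vertices and two further vertices, called {\em poles}, each of
which is adjacent to all the other $n-1$ vertices. It has $3n-6$ edges.
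Hence a $3$-polytope with this graph is simplicial. Each of its
triangles contains a pole, and each vertex on the path has degree at
most $4$.

\begin{lemma}
The graph of a $3$-polytope with $n$ vertices satisfies
\begin{equation}
   \sum_{u} (\deg(u) - 6)_{+} \leq (2n-14)_{+} .
\label{equation_planar}
\end{equation}
If $n \geq 8$ then equality holds if and only if the graph is a double
fan.
\label{lemma_planar}
\end{lemma}
\begin{proof}
If $n \leq 7$ then both sides vanish. Assume $n \geq 8$, let $U$ be the
set of vertices of degree at least~$7$, and let $m = |U|$. If
$m \leq 1$ then the left-hand side is at most $n-7 < 2n-14$.

Suppose $m \geq 3$. There are at most $3m-6$ edges inside $U$. The
edges between $U$ and its complement form a bipartite planar graph, so
there are at most $2n-4$ of them. Thus the left-hand side is at most
$$ 2 \cdot (3m-6) + (2n-4) - 6m = 2n-16 . $$

Finally, if $m=2$ then the left-hand side is at most $2 \cdot (n-7)$,
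with equality exactly when both vertices of $U$ have degree $n-1$. In
that case $2n-3$ edges meet $U$, so at most $n-3$ edges do not. As the
graph is $3$-connected, the remaining $n-2$ vertices span a connected
graph, which must be a tree. A vertex with three neighbors in this tree
would, together with $U$, give a subgraph $K_{3,3}$. Hence the tree is
a path. Conversely, a double fan attains equality.
\end{proof}

\section{Four-dimensional polytopes}
\label{section_four}

Let $Q$ be a $4$-polytope. Call a vertex $v$ {\em large} if
$\deg(v) \geq 8$, and an edge $e$ {\em heavy} if $\deg(e) \geq 7$. The
vertex figure $Q/v$ is a $3$-polytope with $\deg(v)$ vertices. They are
the edges $e$ containing $v$, and $\deg(e)$ is the degree of $e$ in the
graph of $Q/v$. In particular, both ends of a heavy edge are large. By
Lemma~\ref{lemma_planar} the integer
$$ \sigma(v) = (2 \deg(v) - 14)_{+} - \sum_{e \ni v} (\deg(e)-6)_{+} $$
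is non-negative. Define
\begin{align*}
X & = \mbox{the number of large vertices}, \\
H & = \mbox{the number of heavy edges}, \\
D & = \sum_{v} \sigma(v) + 4 \cdot (f_{02} - 3 f_{2}) , \\
Z & = 1 + H - X + 2D .
\end{align*}
All four are refined flag forms. This follows from
Example~\ref{example_forms} and the identities
\begin{align*}
\sum_{v} (2 \deg(v) - 14)_{+}
  & = 4 f_{1} - 14 f_{0} + \sum_{\deg(v) \leq 7} (14 - 2\deg(v)) , \\
\sum_{e} (\deg(e) - 6)_{+}
  & = f_{12} - 6 f_{1} + \sum_{\deg(e) \leq 6} (6 - \deg(e)) .
\end{align*}

\begin{example}
{\rm
Let $C_{n}$ be the cyclic $4$-polytope with $n \geq 9$ vertices,
labeled by the integers modulo $n$. Its facets are the four-element
sets $\{i,i+1,j,j+1\}$. Every vertex has degree $n-1$. The $n$ edges
$\{i,i+1\}$ have degree $n-2$, and all other edges have degree $3$ or
$4$. Thus $X = H = n$ and $D = 0$, and hence
$$ (Z, X, f_{1})(C_{n}) = \left(1, n, \binom{n}{2}\right) . $$
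Observe also that each rank $3$ interval of $\LL(C_{n})$ has $3$, $4$
or $n-2$ atoms, and so never $6$.
}
\label{example_cyclic}
\end{example}

Call a large vertex $v$ {\em good} if $\sigma(v) = 0$ and every
$2$-face containing $v$ is a triangle. The remaining large vertices are
{\em bad}. By Lemma~\ref{lemma_planar} the vertex figure at a good
vertex is a double fan. Hence a good vertex lies on exactly two heavy
edges, namely the two poles. Let $\Gamma$ be the graph whose vertices
are the good vertices and whose edges are the heavy edges between them.
Each component of $\Gamma$ is a cycle or a path, where a single vertex
counts as a path.

\begin{lemma}
The vertices in a component of $\Gamma$ are pairwise adjacent in $Q$.
\label{lemma_clique}
\end{lemma}
\begin{proof}
Let $N[v]$ consist of $v$ and its neighbors in the graph of $Q$. Let
$v$ be good and let $vu$ be a heavy edge. Since $vu$ is a pole of
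$Q/v$, every other edge $vx$ lies in a common $2$-face with $vu$. This
face is a triangle, so $x$ is adjacent to $u$. Thus
$N[v] \subseteq N[u]$. If $u$ is also good then $N[v] = N[u]$ by
symmetry. Therefore $N[v]$ is constant on each component of $\Gamma$.
As $v \in N[v]$, this common set contains the whole component.
\end{proof}

\begin{lemma}
At most one component of $\Gamma$ is a cycle.
\label{lemma_cycle}
\end{lemma}
\begin{proof}
Let $K$ be a component which is a cycle. We claim that every facet of
$Q$ is a tetrahedron with at least two vertices in $K$.

Let $G$ be a facet containing a vertex $v$ of $K$. Then $G/v$ is a
triangle of the double fan $Q/v$ and so contains a pole. Thus $G$
contains a heavy edge $vu$, and $u$ lies in $K$. Since $Q/v$ and $Q/u$
are simplicial, both $v$ and $u$ have degree $3$ in $G$. The two
$2$-faces of $G$ containing $vu$ are triangles, say $vux$ and $vuy$.
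Hence $x$ and $y$ are the only neighbors of the set $\{u,v\}$ in $G$.
The graph of $G$ is $3$-connected, so $G$ is the tetrahedron $uvxy$.
Each triangle of $G$ contains $u$ or $v$, and therefore each facet
adjacent to $G$ also meets $K$. The claim follows since the dual graph
of $Q$ is connected.

The two poles of $Q/v$ are adjacent, so some facet contains $v$ and
both of its neighbors on $K$. This tetrahedron has three vertices in
$K$. It cannot also have two vertices in a second cycle, as the claim
would require.
\end{proof}

\begin{proposition}
The large vertices of a $4$-polytope can be partitioned into at most
$Z$ sets, each consisting of pairwise adjacent vertices.
\label{proposition_partition}
\end{proposition}
\begin{proof}
Let $b$ be the number of bad vertices. At most $\sum_{v} \sigma(v)$
vertices have $\sigma(v) > 0$. The number of vertices lying on a
$2$-face which is not a triangle is at most
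$$ \sum_{F \, : \, f_{0}(F) \geq 4} f_{0}(F)
   \leq 4 \cdot \sum_{F} (f_{0}(F) - 3)
   = 4 \cdot (f_{02} - 3f_{2}) , $$
where $F$ ranges over $2$-faces. Hence $b \leq D$.

Let $p$ be the number of components of $\Gamma$ which are paths. Each
of them is joined to bad vertices by exactly two heavy edges. Count
the $2H$ pairs consisting of a heavy edge and one of its ends. The good
vertices account for $2 \cdot (X-b)$ pairs, and the bad vertices for at
least $2p$. Thus $p \leq H - X + b$.

Take as blocks of the partition the components of $\Gamma$ and the
individual bad vertices. Lemma~\ref{lemma_clique} shows that each block
consists of pairwise adjacent vertices. By Lemma~\ref{lemma_cycle} the
number of blocks is at most
$1 + p + b \leq 1 + H - X + 2b \leq Z$.
\end{proof}

For $\ell \in \Nnn$ put
$$ w(\ell) = \left(1, \ell, \binom{\ell}{2}\right)
   \qquad \mbox{and} \qquad
   w(\infty) = (0,0,1)
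             = \lim_{\ell \to \infty} w(\ell) \Big/ \binom{\ell}{2} . $$
Write $\varphi(Q) = (Z(Q), X(Q), f_{1}(Q))$, so that
$\varphi(C_{n}) = w(n)$ for $n \geq 9$.

\begin{corollary}
For every $4$-polytope $Q$ the vector $\varphi(Q)$ is a non-negative
linear combination of finitely many of the vectors $w(\ell)$, where
$\ell \in \Nnn \cup \{\infty\}$.
\label{corollary_parabola}
\end{corollary}
\begin{proof}
Let $\ell_{1}, \ldots, \ell_{r}$ be the sizes of the blocks in
Proposition~\ref{proposition_partition}. Their sum is $X$, and
$$ \varphi(Q)
   = \sum_{i=1}^{r} w(\ell_{i})
   + (Z-r) \cdot w(0)
   + \left( f_{1} - \sum_{i=1}^{r} \binom{\ell_{i}}{2} \right)
     \cdot w(\infty) . $$
The last two coefficients are non-negative by the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_four}]
The linear function in~\eqref{equation_family} takes the value $1$ on
$w(\infty)$ and the value
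$$ \binom{\ell}{2} - k\ell + \binom{k+1}{2}
   = \frac{(\ell-k)(\ell-k-1)}{2} $$
on $w(\ell)$. This is non-negative for all integers $\ell$ and vanishes
for $\ell \in \{k,k+1\}$. Corollary~\ref{corollary_parabola} and
Example~\ref{example_cyclic} now give the inequalities and the stated
cases of equality.

Suppose that the closed cone spanned by the refined flag vectors were
polyhedral. Then so would be its image in $\Rrr^{3}$ under
$(Z,X,f_{1})$. This image satisfies~\eqref{equation_family}. For each
$k \geq 9$ the $k$th inequality cuts out a proper face of the image
containing $w(k)$ and $w(k+1)$. Any three of the vectors $w(\ell)$ are
linearly independent, so these faces are distinct, which is a
contradiction. Cyclic polytopes are simplicial, so the same argument
applies to simplicial polytopes.
\end{proof}

For a simplicial $4$-polytope we have $f_{02} = 3f_{2}$ and
$f_{12} = 6(f_{1}-f_{0})$. The forms $X$ and $Z$ then involve only
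$f_{0}$, $f_{1}$ and the numbers of vertices and edges of small degree.
Dualizing gives a statement in which no chains appear.

\begin{corollary}
For a simple $4$-polytope let $p_{j}$ be the number of $j$-gonal
$2$-faces and $q_{j}$ the number of facets having $j$ two-dimensional
faces. The closed convex hull of the vectors
$$ (f_{2}, f_{3}, \, p_{3}, p_{4}, p_{5}, p_{6}, \,
    q_{4}, q_{5}, q_{6}, q_{7}) $$
of all simple $4$-polytopes is not a polyhedron.
\end{corollary}

\section{Isolating a chain}
\label{section_isolating}

The face lattice of the join $Q \join R$ of two polytopes is the
Cartesian product $\LL(Q) \times \LL(R)$. Evaluating a convolution on a
join produces the product we want, but also many terms from chains
which mix the factors. In this section we use hexagons to remove those
terms.

An interval is {\em hexagonal} if it has rank $3$ and six atoms. A
{\em hexagonal sequence} of length $h$ is a list of hexagonal intervals
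$[x_{1},y_{1}], \ldots, [x_{h},y_{h}]$ with $y_{i} \leq x_{i+1}$ for
$i < h$. Let $\hex(P)$ be the greatest length of a hexagonal sequence
in $\LL(P)$. Let $B_{j}$ denote the Boolean algebra of rank $j$.

Intervals of rank $1$ and $2$ in a face lattice are Boolean. Hence a
rank $3$ interval in a product of two face lattices is isomorphic to
$B_{3}$ unless it is constant in one coordinate. We record the
consequence.

\begin{lemma}
If $\LL(Q)$ has no hexagonal interval, then the hexagonal intervals of
$\LL(Q) \times \LL(R)$ are the sets $\{z\} \times [x,y]$, where
$[x,y]$ is hexagonal in $\LL(R)$. In particular,
$\hex(Q \join R) = \hex(R)$.
\label{lemma_product}
\end{lemma}

\begin{lemma}
For every non-empty polytope $R$ there is a polytope $R^{+}$ of
dimension $\dim(R)+3$ with a hexagonal $2$-face $F$ such that
\begin{enumerate}
\item[(i)] the interval $[F,R^{+}]$ is isomorphic to $\LL(R)$,
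\item[(ii)] every hexagonal sequence in $\LL(R^{+})$ of length greater
than $\hex(R)$ begins with $[\emptyset,F]$.
\end{enumerate}
Consequently $\hex(R^{+}) = \hex(R)+1$.
\label{lemma_plus}
\end{lemma}
\begin{proof}
Let $\Pi$ be a pentagon, let $\Pyr(R)$ be the pyramid with base $R$ and
apex $a$, and put $W = \Pi \times \Pyr(R)$. Choose a vertex $u$ of
$\Pi$ and let $o = (u,a)$. Obtain $R^{+}$ from $W$ by cutting off the
vertex $o$ with a hyperplane which strictly separates it from the other
vertices.

The non-empty faces of $R^{+}$ are of two kinds. Each non-empty face
$G \neq o$ of $W$ leaves a face $G^{-}$ of the same dimension. Each
face $G$ properly containing $o$ also meets the hyperplane in a face
$G^{0}$ of dimension one less. The inclusions are
$$ G^{-} \subseteq \widetilde{G}^{-}, \qquad
   G^{0} \subseteq \widetilde{G}^{0}, \qquad
   G^{0} \subseteq \widetilde{G}^{-}
   \qquad \mbox{for } G \subseteq \widetilde{G} . $$
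Let $F = (\Pi \times a)^{-}$. It is a pentagon with one vertex cut off,
that is, a hexagon. Moreover,
$[F,R^{+}] \cong [\Pi \times a, W] \cong [a,\Pyr(R)] \cong \LL(R)$,
which proves~(i).

For a non-empty face $G = G_{1} \times G_{2}$ of $W$ let
$\psi(G) = G_{2} \cap R$. Note that $\psi(o) = \emptyset$. Setting
$\psi(G^{-}) = \psi(G^{0}) = \psi(G)$ and $\psi(\emptyset) = \emptyset$
defines an order-preserving map from $\LL(R^{+})$ to $\LL(R)$. We claim
that $\psi$ maps each hexagonal interval other than $[\emptyset,F]$
isomorphically onto an interval of $\LL(R)$.

The interval $[G_{1},\Pi]$ is Boolean and
$\LL(\Pyr(R)) \cong \LL(R) \times B_{1}$. Hence $[G,W]$ is the product
of $[\psi(G),R]$ and a Boolean algebra, and $\psi$ is the projection
onto the first factor. We also have
$$ [G^{-},R^{+}] \cong [G,W], \qquad
   [G^{0},R^{+}] \cong [G,W] \times B_{1}, \qquad
   [\emptyset,G^{0}] \cong [o,G] , $$
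and these isomorphisms are compatible with $\psi$. By
Lemma~\ref{lemma_product} the claim follows for every hexagonal
interval whose least element is non-empty, and for every hexagonal
interval of the form $[\emptyset,G^{0}]$.

It remains to consider $[\emptyset,G^{-}]$, where $G$ is a $2$-face of
$W$. Such a face is a copy of $\Pi$, a product of two edges, or the
product of a vertex of $\Pi$ and a $2$-face $G_{2}$ of $\Pyr(R)$. It
gains one vertex in $R^{+}$ if it contains $o$, and is unchanged
otherwise. The $2$-faces of $\Pyr(R)$ containing $a$ are triangles.
Thus $G^{-}$ is a hexagon only if $G^{-} = F$, or if $G$ is of the
third kind and $G_{2}$ is a hexagonal face of $R$. In the latter case
$\psi$ maps $[\emptyset,G^{-}]$ isomorphically onto
$[\emptyset,G_{2}]$. This proves the claim.

A hexagonal sequence not containing $[\emptyset,F]$ is therefore mapped
to a hexagonal sequence of the same length in $\LL(R)$. Since
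$[\emptyset,F]$ can only be the first term of a sequence, (ii)~follows.
The last assertion follows from (i) and~(ii).
\end{proof}

Let $d \geq 8k$. In a $d$-polytope $P$ call a chain
$$ \emptyset = y_{0} < x_{1} < y_{1} < \cdots < x_{k} < y_{k} < P $$
{\em $k$-admissible} if $\rho(y_{j-1},x_{j}) = 5$ and $[x_{j},y_{j}]$
is hexagonal for all $1 \leq j \leq k$. The $4$-polytopes
$x_{j}/y_{j-1}$ are the {\em blocks} of the chain.

\begin{proposition}
Let $Q_{1}, \ldots, Q_{k}$ be $4$-polytopes whose face lattices have no
hexagonal interval, and let $d \geq 8k$. There is a $d$-polytope $P$
with $\hex(P) = k$ which has exactly one $k$-admissible chain, and the
blocks of this chain are combinatorially equivalent to
$Q_{1}, \ldots, Q_{k}$ in this order.
\label{proposition_isolation}
\end{proposition}
\begin{proof}
We use induction on $k$. For $k=0$ take a $d$-simplex. For $k \geq 1$
let $R$ be the polytope of dimension $d-8$ obtained for
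$Q_{2}, \ldots, Q_{k}$, and put $P = Q_{1} \join R^{+}$. Its dimension
is $4 + (d-5) + 1 = d$, and $\hex(P) = k$ by
Lemmas~\ref{lemma_product} and~\ref{lemma_plus}.

Consider a $k$-admissible chain in
$\LL(P) = \LL(Q_{1}) \times \LL(R^{+})$. By Lemma~\ref{lemma_product}
its intervals $[x_{j},y_{j}]$ project to a hexagonal sequence of length
$k > \hex(R)$ in $\LL(R^{+})$. This sequence begins with
$[\emptyset,F]$. Hence $x_{1} = (z,\emptyset)$ and $y_{1} = (z,F)$ for
some face $z$ of $Q_{1}$, and $\rho(x_{1}) = 5$ forces $z = Q_{1}$. The
first block is thus $Q_{1}$. The rest of the chain is a
$(k-1)$-admissible chain in $[y_{1},P] \cong \LL(R)$. Conversely, every
such chain extends in this way to a $k$-admissible chain of $P$. The
result now follows from the induction hypothesis.
\end{proof}

\section{Polynomial inequalities and the main theorem}
\label{section_main}

We can now translate inequalities for polynomials on $\Nnn^{k}$ into
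linear inequalities for polytopes.

\begin{theorem}
Let $d \geq 8k$. To each polynomial
$q \in \Zzz[\ell_{1}, \ldots, \ell_{k}]$ of degree at most two in each
variable one can assign a refined flag form $L_{q}$ in dimension $d$,
depending linearly on $q$, such that
\begin{enumerate}
\item[(a)] if $q$ is non-negative on $\Nnn^{k}$ then $L_{q}(P) \geq 0$
for every $d$-polytope $P$,
\item[(b)] for all integers $n_{1}, \ldots, n_{k} \geq 9$ there is a
$d$-polytope $P$ with $L_{q}(P) = q(n_{1}, \ldots, n_{k})$.
\end{enumerate}
\label{theorem_translation}
\end{theorem}
\begin{proof}
Since $\ell^{2} = 2\binom{\ell}{2} + \ell$, there are unique integers
$c_{i_{1} \cdots i_{k}}$, indexed by $\{0,1,2\}^{k}$, such that
$$ q = \sum c_{i_{1} \cdots i_{k}} \cdot
       \binom{\ell_{1}}{i_{1}} \cdots \binom{\ell_{k}}{i_{k}} . $$
Let $\Lambda$ be the multilinear form on $(\Rrr^{3})^{k}$ with these
coefficients, so that
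$$ \Lambda(w(\ell_{1}), \ldots, w(\ell_{k}))
   = q(\ell_{1}, \ldots, \ell_{k}) . $$
Write $(\varphi_{0},\varphi_{1},\varphi_{2}) = (Z,X,f_{1})$, let $\eta$
be the hexagon form of Example~\ref{example_forms}, and let ${\bf 1}$
be the constant form in dimension $d-8k$. Define
$$ L_{q} = \sum c_{i_{1} \cdots i_{k}} \cdot
   \varphi_{i_{1}} * \eta * \varphi_{i_{2}} * \eta * \cdots *
   \varphi_{i_{k}} * \eta * {\bf 1} . $$
This is a refined flag form. Expanding the convolutions gives
\begin{equation}
   L_{q}(P) = \sum
   \Lambda\bigl(\varphi(x_{1}/y_{0}), \ldots,
                \varphi(x_{k}/y_{k-1})\bigr) ,
\label{equation_expansion}
\end{equation}
where the sum is over all $k$-admissible chains of $P$.

Suppose that $q$ is non-negative on $\Nnn^{k}$. Then $\Lambda$ is
non-negative on all $k$-tuples of vectors $w(\ell)$ with
$\ell \in \Nnn$. By scaling and taking limits, the same holds when some
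of the entries are $w(\infty)$. By Corollary~\ref{corollary_parabola}
and multilinearity every term of~\eqref{equation_expansion} is
non-negative. This proves~(a).

For (b), apply Proposition~\ref{proposition_isolation} to the cyclic
polytopes $C_{n_{1}}, \ldots, C_{n_{k}}$, which have no hexagonal
intervals by Example~\ref{example_cyclic}. The
sum~\eqref{equation_expansion} then consists of the single term
$\Lambda(w(n_{1}), \ldots, w(n_{k}))$.
\end{proof}

We need the negative solution of Hilbert's tenth problem in the
following form. It follows from the
Davis--Putnam--Robinson--Matiyasevich
theorem~\cite{Davis,Matiyasevich} by introducing new unknowns for the
monomials of higher degree; see also~\cite{Jones}.

\begin{theorem}
For every recursively enumerable set $\HH$ of positive integers there
are integer polynomials $E_{1}, \ldots, E_{s}$ of total degree at most
two and an integer linear form $\lambda$, in unknowns
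$x_{1}, \ldots, x_{m}$, such that a positive integer $t$ belongs to
$\HH$ if and only if the system
\begin{equation}
   E_{1}(x) = \cdots = E_{s}(x) = 0, \qquad \lambda(x) = t
\label{equation_system}
\end{equation}
has a solution in positive integers.
\label{theorem_DPRM}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Fix a set $\HH$ which is recursively enumerable but not recursive, and
a system~\eqref{equation_system} for it. Let $k = 2m+1$ and
$d_{0} = 8k$. We use the $k$ variables
$\ell_{1}, \ldots, \ell_{m}, a_{1}, \ldots, a_{m}, b$, and abbreviate
$$ \xi_{i} = a_{i} - b
   \qquad \mbox{and} \qquad
   G_{i} = \ell_{i} + 1 - 10 \cdot \xi_{i} . $$
Obtain $\widetilde{E}_{r}$ from $10 \cdot E_{r}$ by replacing each
quadratic monomial $10 \cdot x_{i} x_{j}$, where $i \leq j$, with
$\xi_{i} \cdot (\ell_{j}+1)$, and each linear monomial $x_{i}$ with
$\xi_{i}$. If all the $G_{i}$ vanish then
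$\widetilde{E}_{r} = 10 \cdot E_{r}(\xi)$. The polynomials $G_{i}$,
$\widetilde{E}_{r}$ and $\lambda(\xi)$ have degree at most one in each
variable. Hence
$$ q_{t} = \sum_{i=1}^{m} G_{i}^{2}
         + \sum_{r=1}^{s} \widetilde{E}_{r}^{\,2}
         + (\lambda(\xi) - t)^{2} - 1 $$
has degree at most two in each variable.

Suppose $q_{t}$ is negative at a point of $\Nnn^{k}$. Then all the
squares vanish there. From $10 \cdot \xi_{i} = \ell_{i}+1$ we see that
each $\xi_{i}$ is a positive integer, and $\xi$
solves~\eqref{equation_system}. Thus $t \in \HH$. Conversely, if $x$ is
a solution of~\eqref{equation_system} in positive integers, then
$q_{t} = -1$ at the point
$$ \ell_{i} = 10 x_{i} - 1, \qquad a_{i} = x_{i} + 9, \qquad b = 9 , $$
all of whose coordinates are at least $9$.

Let $d \geq d_{0}$. By Theorem~\ref{theorem_translation} the form
$L_{q_{t}}$ is non-negative on all $d$-polytopes if and only if
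$t \notin \HH$. The complement of $\HH$ is not recursively enumerable.
Finally, $q_{t} = q_{0} - 2t \cdot \lambda(\xi) + t^{2}$, so
$L_{q_{t}} = A - 2t \cdot B + t^{2} \cdot C$ with $A = L_{q_{0}}$,
$B = L_{\lambda(\xi)}$ and $C = L_{1}$.
\end{proof}

The system of Mishchenko and Treier~\cite{Mishchenko_Treier}, in the
form stated in~\cite[Lemma~2.2]{Nevo_systems}, is an instance of
Theorem~\ref{theorem_DPRM} with $m = 62$. It gives $k = 125$ and
$d_{0} = 1000$.

\section{Concluding remarks}

Theorem~\ref{theorem_main} says more than that the known inequalities
are incomplete. Suppose we begin with any recursively enumerable list
of valid inequalities, and close it under any effective rules which
preserve validity, such as convolution, duality and non-negative
linear combinations. The resulting list is again recursively
enumerable. It therefore misses a valid inequality for refined flag
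vectors in every dimension $d \geq d_{0}$.

Convexity played a small part in the proof that our inequalities are
valid. Section~\ref{section_four} uses only that the face poset is a
lattice, that its rank $4$ intervals are face lattices of
$3$-polytopes, and that the dual graph is connected. These properties
hold in every Gorenstein* lattice of rank $5$, by Steinitz's
characterization of the graphs of $3$-polytopes. Our examples are
polytopes. Hence Theorems~\ref{theorem_main} and~\ref{theorem_four}
also hold with Gorenstein* lattices in place of face lattices of
polytopes.

The refinement is used in two places. In
Section~\ref{section_isolating} it serves to recognize hexagons. In
Section~\ref{section_four} it allows us to count the large vertices and
heavy edges and to form the truncated sums in $\sigma(v)$, and this is
the use we do not know how to avoid. Are there three ordinary flag
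forms, in some dimension, which satisfy
Corollary~\ref{corollary_parabola} and take infinitely many of the
values $w(n)$? A positive answer would show that the cone of ordinary
flag vectors is not polyhedral, and would be a natural first step
toward Nevo's problem.

Finally, we made no effort to minimize $d_{0}$. Is the validity of
linear inequalities for refined flag vectors already undecidable in
dimension four?

\end{document}
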